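# Closing Temporal Prophecy Under Temporal Reasoning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liveness-to-safety transformations for infinite-state systems lose precision, and temporal prophecy recovers part of it. Padon et al. showed that the properties provable with temporal prophecy are closed under first-order reasoning, in which temporal subformulas are uninterpreted atoms. We determine exactly how much temporal reasoning can be added. Provability is closed under all reasoning about linearly ordered time, together with a reflection principle for finite prefixes, and under no stronger logic. This logic is $\Sigma^0_3$-complete, so closure under full temporal consequence fails. We also characterize provability for systems with a step counter, and prove that the method is complete for monodic specifications without equality.

## 1 Introduction

One way to verify liveness is to check that a system has no lasso-shaped counterexample [3]. For infinite-state systems, Padon et al. [2] use *abstract* lassos, whose repeating states need only agree on a finite set of elements. *Temporal prophecy* [1] removes spurious abstract lassos by labelling states with predictions of temporal formulas. Write $T\vdash\varphi$ when some choice of prophecy removes every abstract lasso that violates $\varphi$.

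The main theorem of [1] says that $\vdash$ is closed under first-order reasoning. If $T\vdash\varphi_1,\dots,T\vdash\varphi_n$, and these formulas entail $\psi$ when temporal operators are uninterpreted, then $T\vdash\psi$. This gives cut elimination, but it does not cover the usual ways of combining temporal lemmas. Even the transitivity of "leads to" falls outside it.

Ideally, closure would hold for every valid temporal inference. We show that it does not, and we find the exact boundary. It is given by *quasi-traces*: models over arbitrary linear orders in which finite prefixes cannot be told apart from truly finite ones, in a sense defined in §4. Our results are the following.

1. Provability is closed under consequence over quasi-traces, and under a stronger consequence relation that also uses the system (Theorem 1).
2. No larger system-independent logic has this property (Theorem 2).
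3. For systems with a step counter, the same semantics describes provability exactly (Theorem 3).
4. Temporal prophecy is complete for monodic systems and properties without equality (Theorem 4).
5. Provability is $\Sigma^0_3$-complete, and some valid inferences do not preserve it (Theorem 5).

As in the closure theorem of [1], the safety problem is decided by an oracle and $\Box$ is the only primitive temporal operator.

## 2 Illustrative Example

Consider a server that admits one thread $c$ per step while it is open. Suppose we have proved three lemmas with temporal prophecy:

$$\Diamond\Box\neg\mathit{open},\qquad \forall x.\,\Diamond\mathit{wait}(x)\to\Diamond(\mathit{open}\wedge x=c),\qquad \forall x.\,\Diamond\Box\neg\mathit{wait}(x).$$

That is, the server closes, only admitted threads wait, and each thread stops waiting. We would like to conclude $\Diamond\Box\forall x.\neg\mathit{wait}(x)$.

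*Why linear time is not enough.* The inference fails over the time order $\omega+\omega$. Let the server be open during the first copy of $\omega$, and let thread $n$ be admitted at time $n$ and wait until time $\omega+n$. So the inference is not first-order, and it does not follow from the linearity of time either.

*Reflection.* Order the admitted threads by the time at which they stop waiting. This is a definable total preorder, and on a finite nonempty set it has a greatest element. In a quasi-trace the admitted threads may be infinitely many, but they obey every first-order consequence of finiteness (Lemma 5). Hence some thread is the last to stop waiting, and the conclusion follows. By Theorem 1 it has a proof by a single liveness-to-safety transformation.

## 3 Preliminaries

### 3.1 Systems and Formulas

Fix a finite vocabulary $\Sigma$ of relation and constant symbols. A *system* $T=(\Sigma,\iota,\tau)$ has a first-order initial condition $\iota$ and a first-order transition formula $\tau$ over $\Sigma\uplus\Sigma'$. The states of a trace are $\Sigma$-structures with a common domain. Both relations and constants may change along a trace. The *free system* is $T_\top=(\Sigma,\mathit{true},\mathit{true})$.

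Formulas are built from atoms, including equalities, by $\neg,\vee,\exists,\Box$, and $\Diamond$ abbreviates $\neg\Box\neg$. We write $T\models\varphi$ if every infinite trace of $T$ satisfies $\varphi$. A formula is *valid* if it holds on every infinite sequence of states.

A *linear model* consists of a linear order $W$ with a least point, the *root*, and a state for each point, all over one domain. The formula $\Box\beta$ holds at $w$ if $\beta$ holds at every $v\ge w$. A sentence holds in the model if it holds at the root. Finite and infinite traces are linear models.

### 3.2 Prophecy and Abstract Lassos

We recall the construction of [1]. A *prophecy* is a pair $P=(A,B)$, where $A$ is a finite set of formulas closed under subformulas and $B\subseteq A$.

Each $\Box\beta(\bar x)\in A$ receives a fresh relation $r_{\Box\beta}(\bar x)$, its *label*. The first-order formula $\hat\gamma$ is obtained from $\gamma$ by replacing the outermost $\Box$-subformulas with their labels. Each $\gamma(\bar x)\in B$ receives fresh *witness* constants $\bar c$, which never change. The system $T_P$ adds to $\iota$ the *witness conditions* $(\exists\bar x.\hat\gamma(\bar x))\to\hat\gamma(\bar c)$, and adds to $\tau$ the equations

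$$\forall\bar x.\ r_{\Box\beta}(\bar x)\leftrightarrow\big(\hat\beta(\bar x)\wedge r'_{\Box\beta}(\bar x)\big). \tag{1}$$

In a trace $s_0,s_1,\dots$ of $T_P$, the *footprint* $f_u$ is the set of values taken by constants, including witnesses, in $s_0,\dots,s_u$. Let $\mu_\beta=r_{\Box\beta}\vee\neg\hat\beta$. A segment $[u,v]$ is *fair* if, for every $\Box\beta\in A$ and every tuple $\bar d$ over $f_u$, the formula $\mu_\beta(\bar d)$ holds somewhere in $[u,v]$.

**Definition 1.** A *$P$-lasso* is a trace $s_0,\dots,s_{k+1}$ of $T_P$ with indices $i\le j<k$ such that $[0,i]$ and $[j,k]$ are fair, and $s_j,s_k$ agree on all atoms $R(\bar d)$ and $d=c$ with elements in $f_i$. We write $T\vdash\varphi$ if, for some $P$ with $\neg\varphi\in A$, every $P$-lasso satisfies $s_0\models\hat\varphi$.

We use three facts from [1].

- **Soundness** (Theorem 2 there). If $T\vdash\varphi$, then $T\models\varphi$.
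- **Tableau** (Theorem 1 there). Let $A$ be the set of subformulas of $\neg\varphi$. Suppose $T_{(A,\emptyset)}$ has an infinite trace with $s_0\models\neg\hat\varphi$ in which every $\mu_\beta(\bar d)$ holds infinitely often. Then $T\not\models\varphi$.
- **Monotonicity** (proof of Theorem 3 there). A lasso restricts to a lasso for any smaller prophecy, because footprints and fairness requirements only shrink.

Thus prophecies can be merged, and we may speak of "all large $P$".

**Remark 1 (the last state).** Definition 1 gives $s_k$ a successor. This follows the indexing in [1], where $|\pi|$ counts transitions and a fair segment ends before $|\pi|$. However, the bound $k\le n$ in the lasso definition of [1] could be read as letting the trace stop at $s_k$. Every sentence provable under that reading is provable under ours.

The extra step is essential. Without it, $T_\top$ does not even prove $\Box(\Box\beta\to\Box\neg\neg\beta)$ for $\beta=\forall x.p(x)$. To see this, take an infinite domain in which $p$ is empty at time $0$ and full afterwards. Make $r_{\Box\neg\neg\beta}$ always false. Inductively, make every other label $r_{\Box\gamma}$ true exactly when $\hat\gamma$ holds from then on, and choose witnesses. Now stop at $s_2$, and in $s_2$ remove from $p$ one element outside the footprint. For every prophecy, this is a violating lasso with $i=j=1$ and $k=2$.

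## 4 Closure Under Temporal Reasoning

### 4.1 Quasi-Traces

We allow fresh relation symbols, among them a nullary symbol $a$. A formula is *bounded* if it is built from first-order formulas by $\wedge,\vee,\forall,\exists,\Box$ and the operator $\Diamond(a\wedge\cdot)$. Given variables $\bar y$, put

$$F(x)=\bigvee_{y\in\bar y}x=y\ \vee\ \Diamond\Big(a\wedge\bigvee_{c\in\Sigma}x=c\Big),$$

where $c$ ranges over constants. We write $F(\bar x)$ for the conjunction over a possibly empty tuple.

**Definition 2.** A formula with free variables among $\bar y$ is *finitary* if it has the form

$$\Phi=\theta\ \wedge\ \Diamond\Box\neg a\ \wedge\ \bigwedge_{l=1}^m\forall\bar x_l.\big(F(\bar x_l)\to\Diamond\chi_l\big),$$

where $\theta$ and the $\chi_l$ are bounded. The last $m$ conjuncts are its *requests*.

On an infinite trace satisfying $\Phi$, the symbol $a$ holds finitely often and $F$ is finite. Cutting the trace after $a$ has ceased and all requests have been served therefore preserves $\Phi$. Conversely, repeating the last state of a finite trace forever preserves every formula. So $\Phi$ is satisfiable exactly when it holds in a finite trace.

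A *definable expansion* of a linear model interprets fresh relation symbols by temporal formulas, which may have domain elements as parameters.

**Definition 3.** A linear model $M$ is a *$T$-model* if it satisfies the following *reflection* property. Whenever a finitary formula holds at a point $w$ of a definable expansion of $M$, it also holds at some position of a finite trace of $T$, for some assignment and some interpretation of the fresh symbols. If $w$ is the root, that position can be taken to be $0$. A *quasi-trace* is a $T_\top$-model.

Every infinite trace of $T$ is a $T$-model, and every $T$-model is a quasi-trace. The quasi-traces are the linear models in which all substitution instances of the valid formulas $\neg\Phi$, with $\Phi$ finitary, hold everywhere. So consequence over quasi-traces is first-order derivability, with explicit time, from these instances and the axioms of a linear order with a least point.

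**Theorem 1 (Closure under temporal reasoning).** *Suppose that $\psi$ holds in every $T$-model of $\varphi_1,\dots,\varphi_n$. If $T\vdash\varphi_l$ for all $l$, then $T\vdash\psi$.*

An entailment that treats temporal subformulas as uninterpreted holds in every linear model. Hence Theorem 1 contains the closure theorem of [1]. It also gives the following.

**Corollary 1.** *Provability is closed under every inference that is valid over all linear orders. For example, if $T$ proves $\forall\bar x.\Box(\alpha\to\Diamond\beta)$ and $\forall\bar x.\Box(\beta\to\Diamond\gamma)$, then it proves $\forall\bar x.\Box(\alpha\to\Diamond\gamma)$.*

The difficulty is that the labels in a lasso need not be truthful. Fairness constrains only finitely many elements, while quantifiers range over the whole domain. We first show that witnesses make the labels obey the laws of linear time. We then build a linear model from those laws and show that it satisfies reflection.

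### 4.2 Labels in a Lasso

Say that $\gamma$ is *marked* at position $u$, under a given assignment, if $s_u\models\hat\gamma$.

**Lemma 1.** *The following hold in every lasso, for formulas in $A$.*

*(a) Under any assignment, if $\Box\beta$ is marked at $t\le k$, then $\beta$ and $\Box\beta$ are marked throughout $[t,k]$. Dually, if $\beta$ or $\Diamond\beta$ is marked at $u\le k$, then $\Diamond\beta$ is marked throughout $[0,u]$.*

*(b) Under an assignment into $f_j$, if $\Box\beta$ is not marked at $t\le j$, then $\beta$ is unmarked somewhere in $[t,k]$. If $t=0$ and the assignment is into $f_0$, then $\beta$ is unmarked somewhere in $[0,i]$.*

*Proof.* Part (a) follows from (1), since every position up to $k$ has a successor. For (b), suppose $\beta$ is marked throughout $[t,k]$. By (1), the label stays false on $[t,k]$. Then $\mu_\beta$ fails throughout $[j,k]$, contradicting fairness. The second claim uses $[0,i]$ in the same way. ∎

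Call $\theta$ *forced* if, for all large $P$, it is marked at every position $u\le k$ of every $P$-lasso under every assignment. Forced formulas are closed under first-order reasoning on their translations $\hat\theta$.

**Lemma 2.** *Suppose that, for all large $P$, the formula $\theta$ is marked throughout $[0,i]$ in every $P$-lasso under every assignment into $f_0$. Then $\theta$ and $\Box\theta$ are forced. In particular, if $\theta$ is forced then so is $\Box\theta$. Moreover, the following are forced:*

- (K) $\Box(\beta\to\gamma)\to(\Box\beta\to\Box\gamma)$;
- (S4) $\Box\beta\to\beta\wedge\Box\Box\beta$;
- (Lin) $\Diamond\beta\wedge\Diamond\gamma\to\Diamond(\beta\wedge\Diamond\gamma)\vee\Diamond(\gamma\wedge\Diamond\beta)$;
- (Bar) $\Diamond\exists x.\beta\to\exists x.\Diamond\beta$;
- (Eq) $(x=y\to\Box\,x=y)\wedge(x\ne y\to\Box\,x\neq y)$;
- (Sub) $x=y\to(\beta\leftrightarrow\beta[y/x])$, *where $y$ is not bound in $\beta$.*

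*Proof.* Put $\neg\Box\theta$ into $B$. If $\Box\theta$ is unmarked at $0$ for some tuple, then it is unmarked for the witnesses, which lie in $f_0$. By Lemma 1(b), $\theta$ is then unmarked for the witnesses somewhere in $[0,i]$, contrary to the hypothesis. So $\Box\theta$ is marked at $0$ for all tuples, and Lemma 1(a) proves the first claim.

It therefore suffices to check each scheme at positions $t\le i$, under assignments into $f_0$. There Lemma 1 gives

$$\Box\beta\text{ is marked at }t\iff\beta\text{ is marked throughout }[t,k]. \tag{2}$$

This yields (K) and (Eq), and together with Lemma 1(a) it yields (S4).

For (Lin), use (2) to find positions in $[t,k]$ where $\beta$ and $\gamma$ are marked. Say $\beta$ is marked at $u$ and $\gamma$ at $v\ge u$. By Lemma 1(a), $\beta\wedge\Diamond\gamma$ is marked at $u$, so $\Diamond(\beta\wedge\Diamond\gamma)$ is marked at $t$.

For (Bar), (2) gives a position in $[t,k]$ and an element $d$ for which $\beta(d)$ is marked. Lemma 1(a) applies to arbitrary elements, so $\Diamond\beta(d)$ is marked at $t$.

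Finally, (Sub) follows by induction on $\beta$. The first-order cases are routine. The case of $\Box$ follows from (2), since the induction hypothesis holds at all positions up to $k$. ∎

By (K) and closure under $\Box$, the operator $\Diamond$ preserves forced implications and distributes over disjunction, and $\neg\Diamond\mathit{false}$ is forced.

### 4.3 From Lassos to a Linear Model

The next proof adapts the step-by-step method of tense logic [6, 7].

**Lemma 3.** *If $T\nvdash\psi$, then some linear model falsifies $\psi$ and satisfies every sentence provable for $T$.*

*Proof.* Call a formula *consistent* if, for all large $P$, it is marked at position $0$ of some $P$-lasso under some assignment. Thus $\neg\psi$ is consistent. By monotonicity, a consistent disjunction has a consistent disjunct. Consistency is preserved by forced implications, by dropping an outer $\exists$, and by conjoining a provable sentence.

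Reserve infinitely many variables as *parameters*, leaving infinitely many others. Up to renaming, sentences do not use parameters. Call a formula *admissible* if its free variables are parameters and its bound variables are not. A *chain* is a sequence $\alpha_0,\dots,\alpha_m$ of conjunctions of admissible formulas such that

$$\langle\alpha_0,\dots,\alpha_m\rangle=\alpha_0\wedge\Diamond(\alpha_1\wedge\Diamond(\cdots\wedge\Diamond\alpha_m))$$

is consistent. A chain can be extended in each of four ways.

1. *Given $h$ and an admissible $\beta$, conjoin one of $\beta,\neg\beta$ to $\alpha_h$.* This is possible because $\Diamond$ distributes over disjunction.
2. *If $\exists x.\beta$ is a conjunct of $\alpha_h$, conjoin $\beta[p/x]$ for a fresh parameter $p$.* By (Sub), $\alpha_h$ implies $\exists p.(\alpha_h\wedge\beta[p/x])$. By (Bar), the quantifier moves to the front of the whole formula, where it can be dropped.
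3. *If $\neg\Box\beta$ is a conjunct of $\alpha_h$, insert a new entry $\neg\beta$ somewhere after $\alpha_h$.* We show by induction on $m-h$ that $\Diamond\neg\beta\wedge\langle\alpha_h,\dots,\alpha_m\rangle$ implies the disjunction of all such insertions. For $h=m$, append the entry. Otherwise apply (Lin) to $\Diamond\neg\beta$ and $\Diamond\langle\alpha_{h+1},\dots,\alpha_m\rangle$. One disjunct inserts the entry immediately after $\alpha_h$, and the induction hypothesis handles the other.
4. *Conjoin a provable sentence to $\alpha_0$.*

Start with the chain $\neg\psi$ and perform these countably many tasks in a fair order. The entries form a linear order $W$ whose root is the original entry. Let $\Gamma_w$ be the set of formulas eventually conjoined to entry $w$.

No finite conjunction from $\Gamma_w$ has a forced negation, since some chain would then be inconsistent. Hence $\Gamma_w$ contains exactly one of $\beta,\neg\beta$ for each admissible $\beta$, and is closed under forced implications. If $\Box\beta\in\Gamma_w$ and $v\ge w$, then $\beta\in\Gamma_v$. Otherwise some chain would have $\neg\beta$ at or after an entry containing $\Box\beta$, which (S4) excludes.

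By (Eq), all the sets $\Gamma_w$ contain the same equalities between parameters. Take the parameters modulo these equalities as the domain. At $w$, interpret relations according to $\Gamma_w$, and interpret a constant $c$ by a parameter $p$ with $(p=c)\in\Gamma_w$. Step 2 supplies such a $p$.

By induction, an admissible formula holds at $w$ exactly when it belongs to $\Gamma_w$. The case of $\exists$ uses step 2 and (Sub). The case of $\Box$ uses step 3 and the preceding paragraph. The root satisfies $\neg\psi$, and by step 4 it satisfies every provable sentence. ∎

### 4.4 Reflection

**Lemma 4.** *A linear model $M$ that satisfies every sentence provable for $T$ is a $T$-model.*

*Proof.* Suppose a finitary $\Phi(\bar y)$ holds at $w$ in the expansion that defines each fresh symbol $R$ by $\rho_R(\bar x,\bar z)$, with parameters $\bar z$. For a formula $\beta$, obtain $\beta^*$ by replacing each atom $R(\bar t)$ with $\exists\bar x.(\bar x=\bar t\wedge\rho_R)$, choosing variables to avoid capture.

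The sentence $\neg\exists\bar y\bar z.\Diamond\Phi^*$ is false in $M$, so it is not provable. Take a lasso that violates it, for a large prophecy with $\Diamond\Phi^*\in B$. Assign the witnesses to $\bar y\bar z$. By Lemma 1(b), $\Phi^*$ is marked at some $t\le i$. If $w$ is the root, omit the $\Diamond$ in this argument and obtain $t=0$.

Let $\pi$ be the finite trace $s_0,\dots,s_k$ of $T$, with each $R$ interpreted by $\hat\rho_R$. We show that $\Phi$ holds at position $t$ of $\pi$.

The formula $\Diamond\Box\neg a^*$ is marked at $t$, and hence at $0$. By Lemma 1, there is a position $e\in[t,i]$ such that $\Box\neg a^*$ is marked throughout $[e,k]$. In particular, $a$ is false on $[e,k]$, so $\Diamond\Box\neg a$ holds at $t$.

*Claim.* Let $\beta$ be one of the bounded formulas from which $\theta$ or some $\chi_l$ is built. If $\beta^*$ is marked at $u\in[t,k]$, under any values of the remaining variables, then $\beta$ holds at $u$ in $\pi$.

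We use induction on $\beta$. First-order formulas, connectives and quantifiers are immediate, and $\Box$ is Lemma 1(a). Suppose $\Diamond(a^*\wedge\beta^*)$ is marked at $u$. The implication $\Box\neg a^*\to\neg\Diamond(a^*\wedge\beta^*)$ is forced, so this formula is unmarked on $[e,k]$. At the last position where it is marked, (1) shows that $a^*\wedge\beta^*$ is marked. The induction hypothesis applies there, which proves the claim.

The claim shows that $\theta$ holds at $t$. For a request, suppose $F(\bar d)$ holds at $t$ in $\pi$. Each component of $\bar d$ is a witness or the value of a constant at an $a$-position in $[t,e)$. So $\bar d$ lies in $f_j$, and $F^*(\bar d)$ is marked at $t$ by Lemma 1(a). Hence $\Diamond\chi_l^*(\bar d)$ is marked at $t$. By Lemma 1(b), $\chi_l^*(\bar d)$ is marked somewhere in $[t,k]$, and by the claim $\chi_l(\bar d)$ holds there. ∎

*Proof of Theorem 1.* If $T\nvdash\psi$, Lemmas 3 and 4 give a $T$-model that satisfies all the $\varphi_l$ and falsifies $\psi$. ∎

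## 5 Optimality

The method expresses fairness assumptions as antecedents of the property. We therefore ask which inferences preserve provability under an arbitrary assumption.

**Theorem 2 (The exact logic).** *For sentences $\varphi_1,\dots,\varphi_n,\psi$, the following are equivalent.*

1. *Every quasi-trace satisfying $\varphi_1,\dots,\varphi_n$ satisfies $\psi$.*
2. *For every system $T$ over $\Sigma$ and every sentence $\chi$, if $T\vdash\chi\to\varphi_l$ for all $l$, then $T\vdash\chi\to\psi$.*
3. *$T_\top\vdash\varphi_1\wedge\dots\wedge\varphi_n\to\psi$.*

Taking $n=0$ shows that any logic that can replace first-order logic in the closure theorem of [1] is contained in the logic of quasi-traces. Item 3 also makes cut elimination uniform. Every lasso of $T$ is a lasso of $T_\top$, so the prophecy that an inference adds to those of its premises does not depend on $T$.

For a formula $\gamma$ with free variables $\bar g$, let

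$$\mathit{Clock}_\gamma=\Box\,\exists\bar g.\,(\neg\Box\gamma\wedge\Diamond\Box\gamma).$$

This says that instances of $\Box\gamma$ never stop becoming true.

**Theorem 3 (Clocked systems).** *Suppose $T\vdash\mathit{Clock}_\gamma$. Then $T\vdash\varphi$ if and only if $\varphi$ holds in every $T$-model of $\mathit{Clock}_\gamma$.*

The hypothesis holds with $\gamma=H(x)$ whenever a relation $H$ grows strictly in every transition, as the set of past values of a step counter does. Indeed, $H(x)\to\Box H(x)$ is forced by (2) and Lemma 2. At each $t\le i$, the element added in the next step therefore makes $\neg\Box H(x)\wedge\Diamond\Box H(x)$ marked, and Lemma 2 applies again.

Both theorems require us to turn a model back into a lasso. The main tool is the following.

**Lemma 5 (Finiteness).** *Let $M$ be a quasi-trace with $a$ definable and $\Diamond\Box\neg a$ true. Let $G$ consist of finitely many given elements and the values of the constants at $a$-points. Let $\sigma$ be a first-order statement about $G$ and other relations defined by temporal formulas at the root. If $\sigma$ holds in all structures in which $G$ is finite, then it holds in $M$.*

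*Proof.* Introduce fresh symbols for these relations, and let $\bar y$ name the given elements and any parameters of $\sigma$. If $\sigma$ fails, the finitary formula $\neg\sigma\wedge\forall x.(G(x)\to F(x))\wedge\Diamond\Box\neg a$ holds at the root. Reflection gives a finite trace satisfying it. There $G$ is finite and $\sigma$ is false, a contradiction. ∎

*Common setup.* Suppose $M$ falsifies $\varphi$, and fix $P=(A,B)$ with $\neg\varphi\in A$. We want a $P$-lasso with $s_0\models\neg\hat\varphi$.

Expand $M$ by interpreting each label truthfully. Then $\forall\bar x.\Box\Diamond\mu_\beta$ holds for each $\Box\beta\in A$. Choose witnesses that satisfy the witness conditions at the root. Let $E$ consist of these elements and the root values of the constants, and name each element of $E$ by a variable in $\bar y$. Let $\xi(\bar y)$ assert $\neg\hat\varphi$, the witness conditions, and that each constant of $\Sigma$ equals its name. After reflection, we interpret the witness constants by the values of their names.

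Suppose $a$ defines a proper initial segment of $M$. Write $\Box_a\beta$ for $\Box(a\to\beta)$. For $\Box\beta\in A$, define a fresh symbol $z_\beta$ by $\Box(a\vee\beta)$. At an $a$-point it says that $\beta$ holds at all points outside $a$. The root then satisfies

$$\mathit{Tab}=\Box(a\vee\Box\neg a)\wedge\bigwedge_{\Box\beta\in A}\forall\bar x.\Big[(\Box_a z_\beta\vee\Box_a\neg z_\beta)\wedge\Box_a\big(r_{\Box\beta}\leftrightarrow (z_\beta\wedge\Box_a\hat\beta)\big)\Big].$$

This formula is bounded once negations are pushed inward. In a finite trace satisfying $\mathit{Tab}$, the $a$-positions form a prefix on which each $z_\beta$ is constant. Equation (1) holds between consecutive $a$-positions. It also holds from the last $a$-position to any state whose labels equal these relations $z_\beta$.

**Lemma 6.** *If a $T$-model $M$ satisfies some $\mathit{Clock}_\gamma$, then it satisfies every sentence provable for $T$.*

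*Proof.* Suppose $M$ falsifies $\varphi$, and use the common setup. Let $X_{\bar g}$ be the set of points satisfying $\neg\Box\gamma(\bar g)\wedge\Diamond\Box\gamma(\bar g)$. These sets are proper initial segments, and they cover $M$. Inclusion therefore induces a definable total preorder $\le$ on tuples, with no greatest element. Let $G_{\bar g}$ consist of $E$ and the values of the constants on $X_{\bar g}$.

*The freeze point.* Choose $\bar g_0$ so that $X_{\bar g_0}$ contains the root and, for every $\Box\beta\in A$ and tuple $\bar d$ over $E$, a point satisfying $\mu_\beta(\bar d)$.

*The repeating states.* Let $\lambda$ range over the atoms $R(\bar x)$, where $R$ is in $\Sigma$ or is a label, and the atoms $x=c$. Define

$$\mathit{last}_{\bar g}\lambda=\Diamond\big(X_{\bar g}\wedge\Box(X_{\bar g}\to\lambda)\big).$$

Write $\bar g\sim\bar h$ if $\mathit{last}_{\bar g}\lambda$ and $\mathit{last}_{\bar h}\lambda$ agree at the root, for every $\lambda$ and all arguments in $G_{\bar g_0}$. If $G_{\bar g_0}$ were finite, there would be finitely many $\sim$-classes, so one of them would be cofinal in $\le$. This conclusion is first-order, so it holds in $M$ by Lemma 5. Choose $\bar g_1\ge\bar g_0$ in a cofinal class.

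*Fairness of the loop.* For each $\Box\beta\in A$ and tuple $\bar d$ over $G_{\bar g_1}$, some $X_{\bar h}\setminus X_{\bar g_1}$ contains a point satisfying $\mu_\beta(\bar d)$. This property is upward closed in $\bar h$. If $G_{\bar g_1}$ were finite, one $\bar h$ would serve all $\beta$ and $\bar d$. By Lemma 5, such an $\bar h$ exists. Choose $\bar g_2\sim\bar g_1$ with $\bar g_2\ge\bar h$ and $\bar g_2>\bar g_1$.

*Reflection.* Let $a_0,a_1,a$ define $X_{\bar g_0},X_{\bar g_1},X_{\bar g_2}$. Let $\theta$ be the conjunction of $\xi$, $\mathit{Tab}$ and the following facts:

- $a_0\subseteq a_1\subsetneq a$ are initial segments containing the root;
- each $\mu_\beta$ is met within $a_0$ for all tuples over $E$;
- each $\mu_\beta$ is met within $a\setminus a_1$ for all tuples over $G_{\bar g_1}$;
- the formulas $\mathit{last}\,\lambda$ for $a_1$ and for $a$ agree on $G_{\bar g_0}$.

Here the sets $G_{\bar g_0}$ and $G_{\bar g_1}$ are written out in terms of the names, $a_0$ and $a_1$. Each fact needs only $\Box$ and eventualities restricted to $a$, so $\theta$ is bounded.

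Reflect $\theta\wedge\Diamond\Box\neg a$ into a finite trace of $T$. Let $i,j,k$ be the last positions of $a_0,a_1,a$. Position $k+1$ exists because $a$ is false at the end of the trace. Reset its labels to the values that the $z_\beta$ have on $a$, which does not affect $\tau$.

Then $s_0,\dots,s_{k+1}$ is a trace of $T_P$. The formulas for $G_{\bar g_0}$ and $G_{\bar g_1}$ now define $f_i$ and $f_j$. The two $\mathit{last}$ formulas now give the truth values of $\lambda$ at $j$ and $k$. So this is a $P$-lasso with $s_0\models\neg\hat\varphi$. Since $P$ was arbitrary, $T\nvdash\varphi$. ∎

**Lemma 7.** *Every quasi-trace satisfies every sentence provable for $T_\top$.*

*Proof.* Use the common setup. If $\mathit{Clock}_\beta$ holds for some $\Box\beta\in A$, apply Lemma 6. Otherwise let

$$a=\bigvee_{\Box\beta\in A}\exists\bar x.(\neg\Box\beta\wedge\Diamond\Box\beta).$$

This defines a proper initial segment, possibly empty, outside which all labels are constant. Hence the root satisfies the bounded formula

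$$\mathit{Tail}=\bigwedge_{\Box\beta\in A}\forall\bar x.\Big[(\Box z_\beta\vee\Box\neg z_\beta)\wedge\Box\big(\neg a\to((r_{\Box\beta}\leftrightarrow z_\beta)\wedge(z_\beta\to\hat\beta))\big)\Big].$$

In a trace satisfying $\mathit{Tail}$, equation (1) holds between any two states outside $a$, in either order.

For each $\Box\beta\in A$ and tuple $\bar d$ over $E$, choose a point outside $a$ satisfying $\mu_\beta(\bar d)$. Choose also one arbitrary point outside $a$. Add to $\bar y$ names for the values of the constants at these finitely many points. Form a finitary formula with $\theta=\xi\wedge\mathit{Tab}\wedge\mathit{Tail}$ and two kinds of requests:

1. for each chosen point, a request for a state outside $a$ with the named constant values and the corresponding $\mu_\beta(\bar d)$, if there is one;
2. for each $\Box\beta\in A$, the request $\forall\bar x.(F(\bar x)\to\Diamond(\neg a\wedge\mu_\beta(\bar x)))$.

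Reflect this formula into a finite trace. Since the system is free, we may rearrange the states, subject only to (1). List the initial state and the remaining $a$-states in order. Append states serving the requests of the first kind, ending at a position $i=j$. Append states serving those of the second kind, which are finitely many because $F$ is finite. Finally append two copies of $s_j$, at positions $k$ and $k+1$.

Equation (1) holds at every step, by $\mathit{Tab}$ and $\mathit{Tail}$. The first kind of request makes $[0,i]$ fair. We have $f_j\subseteq F$, so the second kind makes $[j,k]$ fair. Since $s_j=s_k$, this is the required lasso. ∎

*Proof of Theorems 2 and 3.* In Theorem 2, item 1 implies item 2 by Theorem 1. Item 2 implies item 3 by taking $T=T_\top$ and $\chi=\bigwedge_l\varphi_l$. Item 3 implies item 1 by Lemma 7. Theorem 3 follows from Theorem 1 and Lemma 6. ∎

## 6 Completeness and Complexity

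### 6.1 Monodic Specifications

A formula is *monodic* if every subformula $\Box\beta$ has at most one free variable [8]. A system is *monodic* if primed symbols occur in $\tau$ only inside subformulas $\gamma'$, where $\gamma$ is a first-order formula over $\Sigma$ with at most one free variable. Arities and quantifier alternation are unrestricted.

**Theorem 4 (Completeness).** *If $T$ and $\varphi$ are monodic and do not use equality, then $T\models\varphi$ if and only if $T\vdash\varphi$.*

**Corollary 2.** *Every substitution instance of a valid monodic sentence without equality holds at every point of every quasi-trace. This includes all instances of valid propositional LTL formulas over $\Box$. Provability is closed under reasoning with these instances.*

*Proof.* Apply Theorem 4 to the free system over the enlarged vocabulary, and then Lemma 7. By Definition 3, definable expansions and suffixes of quasi-traces are quasi-traces. Closure follows from Theorem 1. ∎

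The proof of Theorem 4 extracts a quasimodel in the style of [8] from a single lasso.

*Proof of Theorem 4.* One direction is soundness. For the other, let $A_0$ be the set of subformulas of $\neg\varphi$. Let $U$ consist of the members of $A_0$ with at most one free variable and the formulas $\gamma$ that occur primed in $\tau$ as above. The *type* of an element in a state is the set of members of $U$ marked for it. The *profile* of a state is the set of types it realizes.

For each set of types $C$ and each $p\in C$, choose a formula $\delta_{C,p}(x)$ that is marked exactly when the profile is $C$ and $x$ has type $p$. Put all the formulas $\Diamond\delta_{C,p}(x)$ into $B$. If $T\nvdash\varphi$, there is a lasso for such a prophecy with $s_0\models\neg\hat\varphi$.

*Blocks.* Let $C$ be the profile of $s_k$, and let $q\in C$. By Lemma 1(a), $\Diamond\delta_{C,q}$ is marked at $0$ for some element, and hence for its witness $d_q$. By Lemma 1(b), there is a position $u_q\le i$ with profile $C$ at which $d_q$ has type $q$. Call $s_{u_q},\dots,s_k$ *block $q$*. It has at least one transition, and it starts and ends with profile $C$. Since it contains $[j,k]$, the element $d_q$ meets every fairness condition of $A_0$ within it.

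*A schedule.* For $p,q\in C$, choose an element $e(q,p)$ that has type $p$ at the start of block $q$, with $e(q,q)=d_q$. Let $g_q(p)$ be its type at the end of the block. A word over $C$ acts on types through the maps $g_q$. Say that a run has a *hit* when it reads the letter $q$ while in type $q$.

Build a word $v$ by considering each $p\in C$ in turn and appending the type to which the current word sends $p$. Every run on $v$ then has a hit. Write $v^\omega=q_1q_2\cdots$. Consider the sequence of blocks that begins with $s_0,\dots,s_k$ as its zeroth member and continues with blocks $q_1,q_2,\dots$.

*A fair trace.* A *thread* is a sequence of elements $e_0,e_1,\dots$ satisfying two conditions:

- the type of $e_n$ at the end of the $n$th block equals the type of $e_{n+1}$ at the start of the next;
- for all large $n$, we have $e_n=e(q_n,p)$, where $p$ is the type of $e_n$ at the start of its block.

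Every junction has profile $C$, so every element is the $n$th entry of some thread, for every $n$. By the choice of $v$, every thread has $e_n=d_{q_n}$ infinitely often.

Take the set of threads as a new domain. Pull back the states of the $n$th block along the surjection that sends a thread to its $n$th entry, choosing arbitrary preimages for constants. This preserves all first-order formulas without equality. Concatenate the resulting blocks, omitting the last state of each.

Both $\tau$ and the equations (1) for $A_0$ depend on the post-state only through the types of its elements. They therefore hold across the junctions too. Fairness conditions also depend only on types, so one that is met in an omitted state is met in the next state. Thus every thread meets every fairness condition infinitely often. By the tableau theorem, $T\not\models\varphi$. ∎

### 6.2 The Limit of Closure

**Theorem 5.** *The relation $\vdash$ is $\Sigma^0_3$-complete, already for the free system over a fixed vocabulary. Over that vocabulary, some valid sentence is not provable for $T_\top$. Hence $\vdash$ is not closed under full temporal consequence.*

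*Proof.* For fixed $P,i,j,k$, the existence of a violating lasso is the satisfiability of a first-order sentence. Provability says that for some $P$ all these sentences are unsatisfiable, which is a $\Sigma^0_3$ condition.

For hardness, let $Q$ be Robinson arithmetic in relational form, and add one constant $c$. We use two standard facts [14]: $Q$ proves all true $\Sigma_1$ sentences, and in a model of $Q$ every nonstandard element lies above all the numerals. Define

$$N(x)=\Diamond\Box\,x\ne c\ \wedge\ \forall y.\big(y\le x\to\Diamond(y=c\wedge\Diamond\,x=c)\big),$$

$$\Theta=Q\wedge N(0)\wedge\forall x.(N(x)\to N(x+1)).$$

All arithmetic is evaluated at the root. The *standard trace* has domain $\mathbb N$ and $c=t$ at time $t$. It satisfies $\Theta$, and $N$ holds of every element.

Write a $\Sigma^0_3$-complete set as $S=\{e:\exists m\forall n.\,\delta(e,m,n)\}$, with $\delta$ a $\Sigma_1$ formula. Put

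$$\psi_e=\Theta\to\exists m.\big(N(m)\wedge\forall n.(N(n)\to\delta(e,m,n))\big).$$

If $e\notin S$, the standard trace falsifies $\psi_e$, so $\psi_e$ is not provable.

If $e\in S$, fix a number $m$ witnessing this. Any quasi-trace satisfying $\Theta$ satisfies $N(m)$. Let $n$ satisfy $N(n)$, and apply Lemma 5 with $a=\Diamond\,n=c$. The set $G$ contains every $y\le n$. If $G$ were finite, then $n$ would be standard, and $Q$ would give $\delta(e,m,n)$. By Lemma 5, $\delta(e,m,n)$ holds. So $\psi_e$ holds in all quasi-traces, and $T_\top\vdash\psi_e$ by Theorem 1.

Finally, on an infinite trace satisfying $\Theta$, each element of $N$ has finitely many predecessors. So $N$ is exactly the set of standard numbers. For an arithmetic sentence $\sigma$ with relativization $\sigma^N$, the sentence $\Theta\to\sigma^N$ is therefore valid exactly when $\sigma$ is true. Validity is thus not arithmetical, and it strictly contains provability. ∎

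**Remark 2.** Neither restriction in Theorem 4 can be dropped. With equality, a monodic system can simulate a nondeterministic two-counter machine, storing the counters as sizes of unary relations. Whether such a machine can visit its initial location infinitely often is $\Sigma^1_1$-hard [10], so completeness would contradict the $\Sigma^0_3$ upper bound. Without equality but with two free variables in primed subformulas, the same simulation can count the classes of an unchanging equivalence relation.

## 7 Related Work

The closest result is the closure theorem of [1], which builds on the transformation of [2]. We reuse its monotonicity argument. It was already known that no such transformation can be complete in general [1, 2]. Theorems 2 and 5 identify which inferences this one supports and how complex they are.

Lotan et al. [11] give a sound and complete reduction of first-order temporal verification to termination, using timers that range over the natural numbers. Their target problem is termination, whereas ours is safety. They also cite a follow-up study on the power of temporal prophecy, which we have not been able to consult. Frenkel et al. [12] use prophecy to simplify safety proofs. Beutner and Finkbeiner [13] prove that prophecy is complete for a game-based method for hyperproperties of finite-state systems.

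Describing a proof method by nonstandard models of time goes back to Andréka, Németi and Sain [5] and to Abadi [4]. Their systems are recursively axiomatized, which by Theorem 5 the logic of quasi-traces is not. The construction in Lemma 3 is a standard technique [6, 7]. Our contribution there is to show that lassos obey the laws it needs. Monodic formulas and quasimodels are due to Hodkinson, Wolter and Zakharyaschev [8], and the fragment is axiomatized in [9]. Theorem 4 shows that one abstract-lasso check is also complete for it.

## 8 Conclusion

The inferences that can be eliminated from proofs by temporal prophecy, uniformly in the system and its fairness assumptions, are exactly those valid on quasi-traces. They include all reasoning about linear orders and all valid monodic reasoning without equality, but not all valid temporal reasoning.

We have also characterized provability itself for the free system, for clocked systems and for monodic specifications without equality. For other systems, Theorem 1 gives a sufficient condition only. It remains to find a comparable description for them, and to determine how much closure survives when safety must be proved by an invariant in a decidable fragment.

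## References

[1] O. Padon, J. Hoenicke, K. L. McMillan, A. Podelski, M. Sagiv, S. Shoham. Temporal prophecy for proving temporal properties of infinite-state systems. FMCAD 2018. arXiv:2106.00966.

[2] O. Padon, J. Hoenicke, G. Losa, A. Podelski, M. Sagiv, S. Shoham. Reducing liveness to safety in first-order logic. POPL 2018.

[3] A. Biere, C. Artho, V. Schuppan. Liveness checking as safety checking. ENTCS 66(2), 2002.

[4] M. Abadi. The power of temporal proofs. Theoretical Computer Science 65, 1989.

[5] H. Andréka, I. Németi, I. Sain. A complete logic for reasoning about programs via nonstandard model theory. Theoretical Computer Science 17, 1982.

[6] J. P. Burgess. Basic tense logic. Handbook of Philosophical Logic, vol. II, 1984.

[7] G. Corsi. Quantified modal logics of positive rational numbers and some related systems. Notre Dame Journal of Formal Logic 34, 1993.

[8] I. Hodkinson, F. Wolter, M. Zakharyaschev. Decidable fragments of first-order temporal logics. Annals of Pure and Applied Logic 106, 2000.

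[9] F. Wolter, M. Zakharyaschev. Axiomatizing the monodic fragment of first-order temporal logic. Annals of Pure and Applied Logic 118, 2002.

[10] R. Alur, T. A. Henzinger. A really temporal logic. Journal of the ACM 41(1), 1994.

[11] R. Lotan, N. Elad, O. Padon, S. Shoham. Verifying first-order temporal properties of infinite-state systems via timers and rankings. arXiv:2601.13325, 2026.

[12] E. Frenkel, K. L. McMillan, O. Padon, S. Shoham. Simplifying safety proofs with forward-backward reasoning and prophecy. arXiv:2604.15266, 2026.

[13] R. Beutner, B. Finkbeiner. Prophecy variables for hyperproperty verification. CSF 2022.

[14] P. Hájek, P. Pudlák. Metamathematics of First-Order Arithmetic. Springer, 1993.
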